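\documentclass[a4paper,10pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{stheorem}[subsection]{Theorem}
\newtheorem{scor}[subsection]{Corollary}
\newtheorem{slemma}[subsection]{Lemma}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{sremark}[subsection]{Remark}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{construction}[subsubsection]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\len}{\operatorname{length}}
\numberwithin{equation}{section}

\begin{document}
\title{Signature and Betti numbers of Moishezon and Fujiki manifolds}
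\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that all even Betti numbers of a Moishezon fourfold, and more
generally of a fourfold bimeromorphic to a compact K\"ahler manifold, are
positive. We also prove the hard Lefschetz inequalities for the Hodge numbers
of such fourfolds, except in one degenerate case where we can only bound the
defect by one. In arbitrary dimension, we compute the signature of each Hodge
component of the middle cohomology, and we show that $h^{2,2}$ can vanish only
for a rationally connected Moishezon manifold with second Betti number one.
\end{abstract}

\section{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $n$. Hodge symmetry forces
its odd Betti numbers to be even, and the powers of a K\"ahler class show that
its even Betti numbers are positive. The hard Lefschetz theorem refines the
second fact to the \emph{Lefschetz inequalities}
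\begin{equation}\label{e.lef}
h^{p,q}\le h^{p+1,q+1}\quad (p+q<n),\qquad b_i\le b_{i+2}\quad (i<n).
\end{equation}
By a theorem of Schreieder \cite[Proposition 27]{Sch}, they account for all
universal inequalities among the Betti numbers of projective manifolds.

Now let $X$ be in Fujiki's class $\cC$, that is, bimeromorphic to a compact
K\"ahler manifold. This class contains the Moishezon manifolds, and hence the
smooth complete algebraic varieties. Hodge decomposition and Hodge symmetry
still hold \cite{De,DGMS}, so the odd Betti numbers are still even. The
arguments for the other two properties break down. Oguiso \cite{Og} constructed
a Moishezon threefold with $b_2=1$ on which the cup product
$\rH^2\times\rH^2\to\rH^4$ is rationally zero. In dimension three, Poincar\'e
duality nevertheless gives $b_4=b_2>0$. In dimension four, it seems not to have
been known whether $b_4$ can vanish. We show that it cannot.

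\begin{stheorem}\label{t.betti}
Let $X$ be a fourfold in class $\cC$. Then
\[1\le b_2,\qquad b_1\le b_3,\qquad \max\{1,b_2-1\}\le b_4.\]
In particular, all even Betti numbers of $X$ are positive.
\end{stheorem}

For example, no fourfold in class $\cC$ has the rational cohomology of
$S^2\times S^6$, or of its connected sum with copies of $S^3\times S^5$.
Oguiso's threefold, on the other hand, has the rational cohomology ring of a
connected sum of $S^2\times S^4$ with copies of $S^3\times S^3$.

Under a weak additional hypothesis we obtain all of \eqref{e.lef}.

\begin{stheorem}\label{t.hodge}
Let $X$ be a fourfold in class $\cC$. Then $h^{p,q}\le h^{p+1,q+1}$ for
$p+q<4$ and $(p,q)\neq(1,1)$, and $h^{1,1}-1\le h^{2,2}$. All the inequalities
\eqref{e.lef} hold if one of the following conditions is satisfied:
\begin{enumerate}
\item $X$ is not Moishezon;
\item $X$ admits a nonconstant holomorphic map to a K\"ahler manifold;
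\item for every nonzero $a\in\rH^2(X,\Q)$ there is $b\in\rH^2(X,\Q)$ with
$ab\ne0$.
\end{enumerate}
\end{stheorem}

These inequalities need not come from a Lefschetz class. The product of
Oguiso's threefold with $\PP^1$ satisfies (2) and (3). Its $\rH^2$ has a basis
$u,v$ with $u^2=v^2=0$, so $(xu+yv)(xu-yv)=0$, and no class defines an injection
$\rH^2\to\rH^4$.

The proofs rest on two results valid in every dimension. The first determines
the signature of the middle cohomology, one Hodge component at a time. For
$p+q=n$, we equip $\rH^{p,q}(X)$ with the nondegenerate Hermitian form
\begin{equation}\label{e.form}
\langle\alpha,\beta\rangle_X=(-1)^{n(n-1)/2}\,i^{p-q}\int_X\alpha\bar\beta .
\end{equation}

\begin{stheorem}\label{t.index}
Let $X$ be a manifold in class $\cC$ of dimension $n=p+q$. The positive and
negative indices of \eqref{e.form} are respectively
\[\sum_{j\ge0}(-1)^jh^{p-j,q-j}\qquad\text{and}\qquad
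\sum_{j\ge0}(-1)^jh^{p-1-j,q-1-j}.\]
\end{stheorem}

Both sums are therefore nonnegative. Summing over $(p,q)$ gives the following
weak form of \eqref{e.lef}.

\begin{scor}
For a manifold in class $\cC$ of dimension $n$,
\[b_n-b_{n-2}+b_{n-4}-\dotsb\ge0,\qquad b_{n-2}-b_{n-4}+b_{n-6}-\dotsb\ge0.\]
\end{scor}

The second result concerns nonvanishing in degree four. We call a Moishezon
manifold \emph{rationally connected} if its smooth projective models are.

\begin{stheorem}\label{t.nonv}
Let $X$ be a manifold in class $\cC$ of dimension $n\ge2$ with $h^{2,2}=0$.
Then $X$ is a rationally connected Moishezon manifold with $b_2=1$ and $-K_X$
big, and $X$ is not an algebraic variety.
\end{stheorem}

Together with the inequality $b_2\ge1$ (Lemma \ref{l.forms}) and Poincar\'e
duality, this has the following consequence.

\begin{scor}
Let $X$ be a fivefold in class $\cC$. All even Betti numbers of $X$ are positive
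if $X$ is an algebraic variety, or if $b_2\ne1$, or if $X$ is not a rationally
connected Moishezon manifold.
\end{scor}

\begin{sremark}
The closest earlier results known to us are as follows.
\begin{enumerate}
\item For smooth complete toric varieties, \eqref{e.lef} follows from the
$g$-theorem for simplicial spheres of Adiprasito \cite{Ad} and
Papadakis--Petrotou \cite{PP}. In dimension four it goes back to Walkup
\cite{Wa}. Toric fourfolds satisfy condition (3) of Theorem \ref{t.hodge}.
\item For $n$ even, Hodge's formula $\sum(-1)^qh^{p,q}$ for the signature of all
of $\rH^n(X,\R)$ holds in class $\cC$ by the index theorem. Theorem
\ref{t.index} refines it. Cho and Kim \cite{CK} used a signature computation to
prove $b_2\le b_4$ for eight-dimensional symplectic manifolds with a Hamiltonian
circle action with isolated fixed points. There the symplectic form supplies a
class of positive square, which is what is missing in our setting.
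\item Koll\'ar \cite[Section 5.3]{Ko1} showed that on a Moishezon threefold with
Picard group $\Z$ a big canonical bundle is nef. Bonavero \cite{Bo} showed that
this fails in higher dimension. Proposition \ref{p.big} below shows that the
consequence $c_1^2\neq0$ holds in every dimension.
\end{enumerate}
\end{sremark}

\begin{sremark}
We do not settle \eqref{e.lef} in general. In dimension four, we do not know
whether $h^{2,2}=h^{1,1}-1$ can occur for a manifold satisfying none of the
conditions of Theorem \ref{t.hodge}. In dimension at least five, we do not know
whether a manifold as in Theorem \ref{t.nonv} can have $b_4=0$.
\end{sremark}

In Section \ref{s.sig}, we prove Theorem \ref{t.index} by cancelling the
contributions of the centers in a sequence of blow-ups. In Section
\ref{s.four}, we observe that a failure of \eqref{e.lef} on a fourfold makes the
intersection form on $\rH^{2,2}$ definite, and we deduce Theorem \ref{t.hodge}.
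In Section \ref{s.nonv}, we prove Theorem \ref{t.nonv} using projective models
isomorphic to $X$ in codimension one. The case that remains for Theorem
\ref{t.betti} is then excluded by the Riemann--Roch formula. Appendix
\ref{s.app} contains a lemma of linear algebra.

\subsection*{Conventions}
Manifolds are complex, compact and connected. We put $h^{p,q}=0$ unless
$0\le p,q\le n$. For $X$ in class $\cC$ we use the following standard facts.
\begin{itemize}
\item The cohomology of $X$ has a Hodge decomposition, compatible with cup
products, pullbacks and Gysin maps. Holomorphic $p$-forms are closed and make
up $\rH^{p,0}(X)$ \cite{De,DGMS}.
\item Submanifolds and blow-ups of $X$ are in class $\cC$ \cite{Fu,Va}.
\item There is a composite $\pi\colon Y\to X$ of blow-ups with smooth centers
such that $Y$ is K\"ahler. This follows from Hironaka's Chow lemma \cite{Hi} and
the principalization of ideals. We call $\pi$ a \emph{K\"ahler model} of $X$.
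\end{itemize}
The map $\pi^*$ is injective and $h^{p,0}(X)=h^{p,0}(Y)$. If $h^{2,0}(X)=0$,
then $Y$ is projective by Kodaira's theorem, so $X$ is Moishezon.

\section{Signature of the middle cohomology}\label{s.sig}

This section proves Theorem \ref{t.index}. In Subsection \ref{ss.blow}, we
compare the effect of a blow-up on the signature with its effect on the Hodge
numbers. In Subsection \ref{ss.index}, we descend from a K\"ahler model.

\subsection{Blow-ups}\label{ss.blow}

\begin{notation}
For $X$ in class $\cC$ and $p,q\in\Z$, we put
\[\tau^{p,q}(X)=\sum_{j\in\Z}(-1)^jh^{p+j,q+j}(X),\]
so that $\tau^{p-a,q-a}=(-1)^a\tau^{p,q}$. For $p+q=\dim X$, we let
$s^{p,q}(X)$ denote the signature of \eqref{e.form}, and we put
$d^{p,q}(X)=s^{p,q}(X)-\tau^{p,q}(X)$.
\end{notation}

\begin{lemma}\label{l.blow}
Let $\pi\colon X'\to X$ be the blow-up along a submanifold $Z$ of codimension
$c\ge2$, and let $p+q=n=\dim X$. Then
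\[d^{p,q}(X')-d^{p,q}(X)=
\begin{cases}
0&\text{for $c$ odd},\\
-(-1)^{c/2}\,d^{p-c/2,\,q-c/2}(Z)&\text{for $c$ even}.
\end{cases}\]
\end{lemma}

\begin{proof}
We show that the formula holds for $s$ and for $\tau$ separately. Let
$j\colon E\to X'$ be the exceptional divisor, let $\rho\colon E\to Z$ be the
projection, and let $\xi=-j^*[E]$. The blow-up formula (see
\cite[Theorem 7.31]{Vo}, whose proof is topological) reads
\[\rH^{p,q}(X')=\pi^*\rH^{p,q}(X)\oplus K,\qquad K=\bigoplus_{a=1}^{c-1}K_a,\]
where $K_a$ is the image of the injection
\[\phi_a\colon \rH^{p-a,q-a}(Z)\to\rH^{p,q}(X'),\qquad
z\mapsto j_*(\xi^{a-1}\rho^*z).\]
Hence $\tau^{p,q}(X')-\tau^{p,q}(X)=\sum_{a=1}^{c-1}(-1)^a\tau^{p,q}(Z)$, which
gives the formula for $\tau$.

We have $\rho_*\xi^k=0$ for $k<c-1$, and $\rho_*\xi^{c-1}=1$. Thus $\pi_*K=0$,
so $K$ is the orthogonal complement of $\pi^*\rH^{p,q}(X)$. In particular $K$ is
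nondegenerate. Moreover,
\[\int_{X'}\phi_a(z)\overline{\phi_b(w)}=-\int_E\xi^{a+b-1}\rho^*(z\bar w)=
\begin{cases}0&\text{if $a+b<c$},\\ -\int_Zz\bar w&\text{if $a+b=c$}.\end{cases}\]
So $T=\bigoplus_{a<c/2}K_a$ is totally isotropic, and its orthogonal complement
$T^\perp$ in $K$ contains $\bigoplus_{a\le c/2}K_a$. Poincar\'e duality and
Hodge symmetry on $Z$ give $\dim K_a=\dim K_{c-a}$, so this inclusion is an
equality.

The signature of $K$ equals that of $T^\perp/T$. This quotient is zero for $c$
odd. For $c$ even, it is $\rH^{p-c/2,q-c/2}(Z)$ with the form
$-(-1)^{c/2}\langle\ ,\ \rangle_Z$, because
\begin{equation}\label{e.sign}
\tfrac12(n-2k)(n-2k-1)\equiv\tfrac12n(n-1)+k\pmod 2
\end{equation}
for every $k\in\Z$. This gives the formula for $s$.
\end{proof}

\subsection{Proof of the signature formula}\label{ss.index}

\begin{proof}[Proof of Theorem \ref{t.index}]
For $p+q=n$, duality and Hodge symmetry give $h^{p+j,q+j}=h^{p-j,q-j}$. The two
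numbers in the statement therefore have sum $h^{p,q}$ and difference
$\tau^{p,q}$. So it suffices to show that $d^{p,q}(X)=0$.

Suppose first that $X$ has a K\"ahler class $\omega$. The Lefschetz
decomposition $\rH^{p,q}=\bigoplus_{j\ge0}\omega^jP^{p-j,q-j}$ is orthogonal. By
the Hodge--Riemann relations and \eqref{e.sign}, the form on the $j$-th summand
is definite of sign $(-1)^j$. Hence
\[s^{p,q}=\sum_{j\ge0}(-1)^j(h^{p-j,q-j}-h^{p-j-1,q-j-1})=\tau^{p,q}.\]

In general we argue by induction on $n$. Let $Y\to X$ be a K\"ahler model. The
centers of the blow-ups are in class $\cC$ and have dimension less than $n$, so
their invariants $d$ vanish. Lemma \ref{l.blow} then gives
$d^{p,q}(X)=d^{p,q}(Y)=0$.
\end{proof}

\section{Lefschetz inequalities in dimension four}\label{s.four}

We now prove Theorem \ref{t.hodge}. Subsection \ref{ss.edge} treats the edge of
the Hodge diamond, in any dimension. Subsection \ref{ss.def} treats the
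comparison of $h^{1,1}$ with $h^{2,2}$.

\subsection{Holomorphic and semipositive forms}\label{ss.edge}

Let $X$ be in class $\cC$, of dimension $n$. Fix a K\"ahler model
$\pi\colon Y\to X$ and a K\"ahler form $\omega$ on $Y$, and put
$\delta=\pi_*[\omega]\in\rH^{1,1}(X,\R)$.

\begin{lemma}\label{l.forms}\leavevmode
\begin{enumerate}
\item If $\alpha\ne0$ is a holomorphic $p$-form with $0\le p<n$, then
$\delta[\alpha]\ne0$. In particular, $h^{p,0}\le h^{p+1,1}$.
\item If $\theta\neq0$ is a closed semipositive $(1,1)$-form and $n\ge2$, then
$\delta[\theta]\ne0$.
\item If $\alpha\ne0$ is a holomorphic $2$-form, then
$[\alpha\wedge\bar\alpha]\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The closed positive $(1,1)$-current $\pi_*\omega$ can be pulled back to $Y$ by
means of local potentials. The pullback is closed and positive, and it agrees
with $\omega$ outside the exceptional divisors $E_k$. By the support theorem for
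closed positive currents,
\[\pi^*\delta=[\omega]+\sum_ka_k[E_k],\qquad a_k\ge0.\]
Consequently $\int_Y\pi^*\delta\cdot[\Theta]>0$ for every nonzero closed
semipositive $(n-1,n-1)$-form $\Theta$ on $Y$. For (1), take
$\Theta=i^{p^2}\pi^*(\alpha\wedge\bar\alpha)\wedge\omega^{n-p-1}$. For (2), take
$\Theta=\pi^*\theta\wedge\omega^{n-2}$. Part (3) follows from
$\int_Y\pi^*(\alpha\wedge\bar\alpha)\wedge\omega^{n-2}>0$.
\end{proof}

\subsection{The definite case}\label{ss.def}

\begin{proof}[Proof of Theorem \ref{t.hodge}]
The inequalities with $p=0$ or $q=0$ follow from Lemma \ref{l.forms} (1) and
Hodge symmetry. Those with $\{p,q\}=\{1,2\}$ are equalities, by duality.

On $W=\rH^{2,2}(X,\R)$ the form \eqref{e.form} is the intersection form. By
Theorem \ref{t.index}, its positive index is $h^{2,2}-h^{1,1}+1$. Thus
$h^{2,2}\ge h^{1,1}-1$, with equality if and only if $W$ is negative definite.
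Assume that $W$ is negative definite. We show that each of the three conditions
fails.

(1) Let $\alpha$ be a holomorphic $2$-form. The class
$u=[\alpha\wedge\bar\alpha]\in W$ satisfies
$\int u^2=\int\alpha^2\wedge\bar\alpha^2\ge0$, so $u=0$. By Lemma \ref{l.forms}
(3), $\alpha=0$. Hence $h^{2,0}=0$ and $X$ is Moishezon.

(2) A nonconstant map to a K\"ahler manifold gives a closed semipositive
$(1,1)$-form $\theta\ne0$ on $X$. Since $\int\theta^4\ge0$, we have
$[\theta]^2=0$. Then $\int(\delta[\theta])^2=0$, so $\delta[\theta]=0$. This
contradicts Lemma \ref{l.forms} (2).

(3) By the proof of (1), $V=\rH^2(X,\R)$ is of type $(1,1)$, so the cup product
maps $V\times V$ to $W$. As $\dim W<\dim V$, Lemma \ref{l.alg} shows that some
nonzero $a\in V$ satisfies $aV=0$. The subspace of such $a$ is defined over
$\Q$, so it contains a nonzero rational class.
\end{proof}

\section{Nonvanishing in degree four}\label{s.nonv}

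This section proves Theorems \ref{t.nonv} and \ref{t.betti}. In Subsection
\ref{ss.red}, we reduce to Moishezon manifolds with $b_1=0$ and $b_2=1$. In
Subsection \ref{ss.model}, we construct a projective model when the canonical
bundle is big or torsion, and in Subsection \ref{ss.cases} we use it to find a
nonzero class of type $(2,2)$. Subsection \ref{ss.end} deals with the case where
$-K_X$ is big and completes the proofs.

\subsection{Reduction to Picard number one}\label{ss.red}

\begin{lemma}\label{l.red}
Let $X$ be in class $\cC$, of dimension $n\ge2$, with $h^{2,2}=0$. Then $X$ is
Moishezon, $b_1=0$ and $b_2=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{l.forms} (3), $h^{2,0}=0$, so $X$ is Moishezon. Lemma
\ref{l.forms} (2), applied to $\theta=i\alpha\wedge\bar\alpha$, shows that $X$
has no nonzero holomorphic $1$-form $\alpha$.

The subspace $\pi^*\rH^2(X,\R)$ of $\rH^{1,1}(Y,\R)$ is totally isotropic for
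the form $(a,b)\mapsto\int_Yab\,\omega^{n-2}$. This form is nondegenerate of
positive index one, so $b_2\le1$. Finally $b_2\ge1$ by Lemma \ref{l.forms} (1)
with $p=0$.
\end{proof}

Until the end of the proof of Proposition \ref{p.rc}, $X$ denotes a Moishezon
manifold of dimension $n\ge3$ with $b_1=0$ and $b_2=1$.

By the exponential sequence, $\operatorname{Pic}(X)\otimes\Q$ is
one-dimensional. Every nonzero effective divisor $D$ satisfies
$\int_Y\pi^*[D]\,\omega^{n-1}>0$, and the image of a general very ample divisor
of $Y$ is big. Therefore
\begin{equation}\label{e.big}
\text{every nonzero effective divisor on $X$ is big.}
\end{equation}
In particular, either $K_X$ is big, or $K_X$ is torsion, or $-K_X$ is big.

\subsection{A projective model}\label{ss.model}

In this subsection $K_X$ is big or torsion. In the first case we put $D=K_X$. In
the second case we let $D$ be any nonzero effective divisor.

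\begin{construction}\label{c.model}
We claim that a Veronese subring of $\bigoplus_m\rH^0(X,mD)$ is finitely
generated. We use the theorem of Birkar--Cascini--Hacon--McKernan
\cite[Corollary 1.1.2]{BCHM} that the log canonical ring of a projective klt
pair with rational boundary is finitely generated.

If $D=K_X$, our ring is the canonical ring of $Y$. If $K_X$ is torsion, let
$D_Y$ be the strict transform of $D$. For a small rational $\epsilon>0$, the
pair $(Y,\epsilon D_Y)$ is klt, and
\[K_Y+\epsilon D_Y\sim_\Q\epsilon\pi^*D+F\]
with $F$ effective and $\pi$-exceptional. The claim follows in both cases.

Let $X'$ be the $\operatorname{Proj}$ of this ring. It is a normal projective
variety, birational to $X$ because $D$ is big. Choose a smooth projective variety
$W$ with birational morphisms $p\colon W\to X$ and $q\colon W\to X'$ resolving
the map $X\dashrightarrow X'$. Then
\begin{equation}\label{e.zar}
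p^*D=q^*A+G,
\end{equation}
where $A$ is an ample $\Q$-divisor and $G\ge0$. For $m$ sufficiently divisible,
$\rH^0(X,mD)=\rH^0(X',mA)$, and $mG$ is the inverse image of the base scheme $B$
of $|mD|$. In particular $\Supp G=p^{-1}(B)$, and $X\dashrightarrow X'$ is
holomorphic outside $B$. If $W$ is replaced by a higher model, then $G$ is
replaced by its pullback.
\end{construction}

\begin{lemma}\label{l.small}
A prime divisor on $W$ is $p$-exceptional if and only if it is $q$-exceptional.
All components of $G$ are exceptional.
\end{lemma}

\begin{proof}
Let $E$ be the sum of the $p$-exceptional prime divisors. Put $N=m_0G+E$, where
$m_0>0$ is such that $m_0G$ is integral. For $m$ large and divisible, the
inclusions
\[\rH^0(W,mq^*A)\subseteq\rH^0(W,mq^*A+N)\subseteq\rH^0(W,mp^*D+E)=\rH^0(X,mD)\]
are equalities. Since $A$ is ample, it follows that $q_*\cO_W(N)=\cO_{X'}$. So
$N$ is $q$-exceptional.

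Conversely, suppose that a prime divisor $T$ is $q$-exceptional but not
$p$-exceptional. Then the pullback to $W$ of the divisor $p(T)$ is
$q$-exceptional. Hence $p(T)$ is not big, contradicting \eqref{e.big}.
\end{proof}

We write $a(E,X)$ and $a(E,X')$ for the discrepancies of an exceptional prime
divisor $E$ of $W$. As $X$ is smooth, $a(E,X)\ge1$.

\begin{lemma}\label{l.term}
If $K_X$ is big, then $K_{X'}=A$ and
$a(E,X')=a(E,X)+\operatorname{ord}_EG$. If $K_X$ is torsion, then $K_{X'}$ is
torsion and $a(E,X')=a(E,X)$. In both cases $X'$ has terminal singularities, and
in particular it is smooth in codimension two.
\end{lemma}

\begin{proof}
Apply $q_*$ to $K_W=p^*K_X+\sum a(E,X)E$, and use \eqref{e.zar} and Lemma
\ref{l.small}. This gives the assertions on $K_{X'}$ and on the discrepancies.
They hold for every choice of $W$, so $X'$ is terminal. Terminal varieties are
smooth in codimension two by \cite[Corollary 5.18]{KM}.
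\end{proof}

\subsection{Big or torsion canonical bundle}\label{ss.cases}

\begin{prop}\label{p.big}
If $K_X$ is big, then $c_1(X)^2\neq0$ in $\rH^4(X,\Q)$.
\end{prop}

\begin{proof}
We show that $q(\Supp G)$ has codimension at least three. By Lemma
\ref{l.small} it has codimension at least two. Let $Z\subseteq X'$ be an
irreducible subvariety of codimension two. Since $X'$ is smooth at the generic
point of $Z$, blowing up $Z$ yields a divisor $E$ over $X'$ with center $Z$ and
$a(E,X')=1$. We may assume that $E$ appears on $W$. By Lemma \ref{l.term},
\[1=a(E,X)+\operatorname{ord}_EG\ge1+\operatorname{ord}_EG,\]
so $E$ is not a component of $G$.

Let $w$ be a general point of $E$. Then $x=p(w)$ lies outside $B$, and $z=q(w)$
is a smooth point of $X'$. The map $\varphi\colon X\setminus B\to X'$ is
holomorphic and bimeromorphic, and it contracts no divisor by Lemma
\ref{l.small}. Its Jacobian therefore does not vanish at $x$. So $\varphi$ maps
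a neighborhood $U\subseteq X\setminus B$ of $x$ isomorphically onto a
neighborhood $U'$ of $z$.

The maps $p$ and $(\varphi|_U)^{-1}\circ q$ agree on a dense open subset of
$q^{-1}(U')$, hence on all of it. Thus $q^{-1}(z)\subseteq p^{-1}(U)$ is
disjoint from $\Supp G$. This shows that $Z\not\subseteq q(\Supp G)$, as
required.

It follows that $G\cdot(q^*A)^{n-1}=G^2\cdot(q^*A)^{n-2}=0$. By \eqref{e.zar},
\[(p^*K_X)^2\cdot(q^*A)^{n-2}=A^n>0.\qedhere\]
\end{proof}

When $K_X$ is torsion, $X$ and $X'$ can differ in codimension two, as they do
for Oguiso's threefold. We show that such a difference is detected by $c_2(X)$.
The computation is that of local second Chern classes on a resolution of a
surface, for which see Wahl \cite{Wahl}. Singular projective models of Moishezon
manifolds with trivial canonical bundle are also used in \cite{BCDG}.

\begin{prop}\label{p.tors}
If $K_X$ is torsion, then $c_2(X)\ne0$ or $[D]^2\ne0$ in $\rH^4(X,\Q)$.
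\end{prop}

\begin{proof}
Let $S\subseteq X'$ be the intersection of $n-2$ general members of a very ample
multiple of $A$. By Lemma \ref{l.term} and Bertini's theorem, $S$ is a smooth
surface contained in the smooth locus of $X'$, and $\tilde S=q^{-1}(S)$ is a
smooth surface. The induced map $\sigma\colon\tilde S\to S$ is birational. Let
$f\colon\tilde S\to X$ be the restriction of $p$, and put
\[\cE=f^*T_X,\qquad \cE_0=T_{X'}|_S.\]

By Lemma \ref{l.small}, the map $X'\dashrightarrow X$ is an open immersion
outside a subset of codimension at least two. So the torsion-free sheaf
$\sigma_*\cE$ agrees with $\cE_0$ outside a finite subset of $S$, and its double
dual is $\cE_0$. Both $\cE$ and $\cE_0$ have torsion determinant, and
$\chi(\cO_{\tilde S})=\chi(\cO_S)$. The Riemann--Roch formula and the Leray
spectral sequence give
\begin{equation}\label{e.c2}
c_2(\cE)-c_2(\cE_0)=\chi(S,\cE_0)-\chi(\tilde S,\cE)
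=\len(\cE_0/\sigma_*\cE)+\len(R^1\sigma_*\cE).
\end{equation}
By Miyaoka's theorem \cite[Theorem 6.6]{Mi}, a terminal projective variety with
nef canonical divisor satisfies $c_2\cdot A^{n-2}\ge0$ for every ample $A$.
Hence $c_2(\cE_0)\ge0$.

Assume that $c_2(X)=0$ in $\rH^4(X,\Q)$. Then $c_2(\cE)=0$, and \eqref{e.c2}
forces $\sigma_*\cE=\cE_0$. The adjunction map $\sigma^*\cE_0\to\cE$ is
generically an isomorphism. Its determinant is a nonzero section of a torsion
line bundle, so it is an isomorphism everywhere.

Let $C\simeq\PP^1$ be a curve contracted by $\sigma$. Then $\cE|_C$ is trivial,
so the differential $T_C=\cO(2)\to\cE|_C$ of $f|_C$ is zero. Thus $f$ contracts
$C$, and \eqref{e.zar} gives $G\cdot C=0$. The divisor $G|_{\tilde S}$ is
supported on the curves contracted by $\sigma$, whose intersection matrix is
negative definite. Hence $G|_{\tilde S}=0$, and $(f^*D)^2=A^2\cdot S>0$.
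\end{proof}

\subsection{Big anticanonical bundle and proof of the theorems}\label{ss.end}

\begin{prop}\label{p.rc}
If $-K_X$ is big, then $X$ is rationally connected.
\end{prop}

\begin{proof}
The class of $\pi_*K_Y=K_X$ is a negative multiple of the class of a nonzero
effective divisor, so $K_Y$ is not pseudo-effective. By
\cite[Corollary 0.3]{BDPP}, $Y$ is uniruled.

Consider the maximal rationally connected fibration of $Y$
\cite[Section IV.5]{Ko2}. It is a proper morphism
$\psi\colon Y^\circ\to Z^\circ$ defined on a dense open subset of $Y$. A very
general fiber $F$ is rationally connected of positive dimension, and it contains
every rational curve of $Y$ that it meets. The fibers of $\pi$ are rationally
chain connected, because $\pi$ is a composite of blow-ups with smooth centers.
Therefore $\pi^{-1}(\pi(F))=F$.

Suppose that $\dim Z^\circ>0$. Then infinitely many prime divisors of $Y$ meet
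$Y^\circ$ and do not dominate $Z^\circ$. Choose one, say $T$, that is not
$\pi$-exceptional. A very general fiber $F$ is disjoint from $T$, hence from
$\pi^{-1}(\pi(T))$. So $\pi^*\cO_X(\pi(T))$ is trivial on $F$. By \eqref{e.big}
this line bundle is big, so its restriction to a very general fiber is big. This
is a contradiction. Hence $Z^\circ$ is a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.nonv}]
The hypothesis excludes $n=2$. By Lemma \ref{l.red}, $X$ is Moishezon with
$b_1=0$ and $b_2=1$. The classes $c_1(X)^2$, $c_2(X)$ and $[D]^2$ are of type
$(2,2)$, since their pullbacks to $Y$ are. So they vanish, and by Propositions
\ref{p.big} and \ref{p.tors}, $K_X$ is neither big nor torsion. Thus $-K_X$ is
big, and $X$ is rationally connected by Proposition \ref{p.rc}.

Suppose that $X$ is an algebraic variety, and let $C\subseteq X$ be an
irreducible curve. The complement of an affine open subset meeting $C$ is a
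nonzero effective divisor that does not contain $C$. Its class is a positive
multiple of $c_1(X)$, so $-K_X\cdot C\ge0$. Hence $-\pi^*K_X$ is nef and big,
and $c_1(X)^n>0$. This contradicts $c_1(X)^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.betti}]
Theorem \ref{t.hodge} gives $1\le b_2$, $b_1\le b_3$, and
\[b_4\ge 2h^{3,1}+h^{2,2}\ge 2h^{2,0}+h^{1,1}-1=b_2-1.\]
It remains to show that $b_4\neq0$. Suppose that $b_4=0$. By Theorem
\ref{t.nonv}, $X$ is rationally connected and $b_2=1$. So $h^{p,0}=0$ for $p>0$
and $h^{1,1}=1$. Putting $h=h^{2,1}$, we get
\[\chi(\cO_X)=1,\qquad\chi(\Omega^1_X)=h-1,\qquad c_4=4-4h,\]
where the Chern number $c_4$ is the topological Euler characteristic.

The Hirzebruch--Riemann--Roch formula holds for all compact complex manifolds
by the index theorem \cite{AS}. For a fourfold it gives
\begin{gather*}
720\,\chi(\cO_X)=-c_1^4+4c_1^2c_2+3c_2^2+c_1c_3-c_4,\\
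12\bigl(4\chi(\cO_X)-\chi(\Omega^1_X)\bigr)=c_1c_3+2c_4.
\end{gather*}
As $b_4=0$, the numbers $c_1^4$, $c_1^2c_2$ and $c_2^2$ vanish, and the first
identity becomes $c_1c_3-c_4=720$. The second gives
\[c_1c_3-c_4=12(5-h)-3(4-4h)=48.\]
This contradiction completes the proof.
\end{proof}

\appendix
\section{Appendix. Products with values in a definite space}\label{s.app}

The following lemma is used in Subsection \ref{ss.def}. Its proof is a standard
perturbation argument for maps of maximal rank, of the kind used in \cite{Ad}.
The idea of deducing a Lefschetz property from anisotropy appears in \cite{PP}.

\begin{slemma}\label{l.alg}
Let $V$ and $W$ be finite-dimensional real vector spaces, and let
$V\times V\to W$, $(a,b)\mapsto ab$, be a symmetric bilinear map. Suppose that
$W$ carries a definite symmetric bilinear form such that $(ab,cd)=(ac,bd)$ for
all $a,b,c,d\in V$. Then there exists $l\in V$ such that $la=0$ implies $aV=0$.
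In particular, if $\dim W<\dim V$, then $aV=0$ for some $a\ne0$.
\end{slemma}

\begin{proof}
Choose $l$ such that $r=\dim lV$ is maximal, and choose $v_1,\dots,v_r\in V$
such that the $lv_i$ form a basis of $lV$. Let $a\in V$ satisfy $la=0$.

If $a^2\notin lV$, then for small $t\neq0$ the $r+1$ vectors
\[(l+ta)v_1,\ \dots,\ (l+ta)v_r,\qquad (l+ta)a=ta^2\]
are linearly independent, contrary to the choice of $l$. Hence $a^2=lc$ for some
$c\in V$, and
\[(a^2,a^2)=(lc,a^2)=(la,ca)=0.\]
So $a^2=0$. For every $b\in V$ we then have $(ab,ab)=(a^2,b^2)=0$, so $ab=0$.
\end{proof}

\end{document}
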